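\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\tY}{\widetilde{\mathcal{Y}}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
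\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\ad}{ad}

\title{CoHA of Cyclic Quivers by Evaluation on Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jindal's description of the cohomological Hall algebra
(CoHA) of the preprojective algebra of a cyclic quiver with $n\geq 2$ vertices.
With two equivariant parameters, the CoHA is an integral form of the positive half
of the affine Yangian. With one parameter or none, it is the enveloping algebra of
an integral Lie algebra of matrix differential operators on $\C^*$, or of its
classical limit, and this Lie algebra is the affinized BPS Lie algebra. By
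evaluating shuffle polynomials on arithmetic progressions, we show that certain
monomials in the CoHA are linearly independent. The known graded dimension then
forces them to be a basis. The argument needs neither quiver varieties nor the
structure theory of BPS Lie algebras.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kontsevich and Soibelman \cite{KS11} attach to a quiver with potential an
associative algebra, the cohomological Hall algebra, built on the vanishing cycle
cohomology of the stack of representations. For the triple $\tilde Q$ of a quiver
$Q$, with the potential $\tilde W=(\sum_i\omega_i)(\sum_a[a,a^*])$, dimensional
reduction \cite{Dav17,RS17} identifies it, up to signs, with the CoHA of the
preprojective algebra of $Q$ \cite{SV13,YZ18}. Its underlying space is thus
\[
\bigoplus_{\bd}\HH^{\mathrm{BM}}_{\GL_\bd\times T}\bigl(\mu_\bd^{-1}(0),\C\bigr),
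\qquad
\mu_\bd=\sum_a[a,a^*]\colon\Rep_\bd(\overline Q)\to\mathfrak{gl}_\bd ,
\]
where $T$ is a torus rescaling the arrows.

In this paper $Q$ is the cyclic quiver with vertex set $I=\Z/n\Z$, $n\geq2$, and
arrows $i\to i+1$. The torus $\T=\C^*\times\C^*$ acts on $a$, $a^*$ and $\omega_i$
with weights $(1,0)$, $(0,1)$ and $(-1,-1)$. It contains a subtorus $\C^*$ acting
with weights $1$, $-1$ and $0$. We write $\A^\T$, $\A^{\C^*}$ and $\A$ for the
CoHAs of $(\tilde Q,\tilde W)$ with $T=\T$, $T=\C^*$ and $T=1$. In each case the
product is twisted by the sign $(-1)^{\chi_Q(\bd',\bd'')}$, where $\chi_Q$ is the
Euler form. Jindal \cite{Jin24} computed these three algebras (his $K$ is our
$n-1$). Our purpose is to prove his three theorems by a more elementary argument.

\subsection{The original proof}
Following Davison's treatment of the Jordan quiver \cite{Dav22}, Jindal starts with
$\A$. Heisenberg derivations reduce its computation to brackets in low degree.
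These are found by letting the CoHA act on equivariant Hilbert schemes of $\C^2$
and on Hilbert schemes of the resolved Kleinian singularity. This step uses the
operators of Nakajima, the formulas of Lehn and Li--Qin--Wang, Toda's wall-crossing
theorem, and the description of BPS Lie algebras as generalized Kac--Moody
algebras. The passage to $\A^\T$ uses, in addition, the torsion-freeness of the
CoHA over the tautological ring, the spherical generation of the nilpotent CoHA,
and a PBW theorem for the Yangian. None of these results is assumed below.

\subsection{Related work}
Nilpotent CoHAs of affine quivers are described by Yangians in \cite{DPSSV26}. For
arbitrary quivers, Hennecart and Jindal \cite{HJ26} compute a degeneration of the
CoHA, Jindal and Negu\c{t} \cite{JN26} give a shuffle model of the loop-nilpotent
CoHA and generators of the full one, and Davison and Hennecart \cite{DH26} prove
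that affinized BPS cohomology is tautologically generated. We do not use these
results. As far as we know, \cite{Jin24} and the thesis \cite{Jin25} on which it is
based contain the only earlier proof of the theorems below.

\section{Results}

Let $R=\HH_\T(\mathrm{pt})=\C[t_1,t_2]$ and $\eps=t_1+t_2$. We identify
$R/(\eps)=\HH_{\C^*}(\mathrm{pt})$ with $\C[\hbar]$ by $t_2=\hbar=-t_1$.

\subsection{Matrix differential operators}
Let $D_\hbar$ be the $\C[\hbar]$-algebra generated by $z^{\pm1}$ and $D$, with
$Dz=z(D+\hbar)$. Let $\mathcal D^+\subset D_\hbar\otimes\mathfrak{gl}_n$ be the
$\C[\hbar]$-span of the $z^kD^aE_{ij}$ such that $k\geq1$, or $k=0$ and $i<j$. Put
\[
\W=\mathcal D^++\sum_{k\geq1}\hbar^{-1}z^k\,\C[\hbar,D]\cdot\mathrm{Id}.
\]
This is closed under commutators, because $D_\hbar$ is commutative modulo $\hbar$.
It is the Lie algebra $(\W_n)^+$ of \cite{Jin24}. Its reduction $\W/\hbar\W$ is
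spanned by the classes $t_{k,a}$ of $\hbar^{-1}z^kD^a$ and $T_{k,a}(X)$ of
$z^kD^aX$, with $X$ traceless. The brackets are
\begin{gather*}
[t_{k,a},t_{l,b}]=(la-kb)\,t_{k+l,a+b-1},\qquad
[t_{k,a},T_{l,b}(X)]=(la-kb)\,T_{k+l,a+b-1}(X),\\
[T_{k,a}(X),T_{l,b}(Y)]=T_{k+l,a+b}([X,Y]).
\end{gather*}
So $\W/\hbar\W$ is the positive half of
$\mathfrak{po}(\mathrm T^*\C^*)\ltimes(\mathcal O(\mathrm T^*\C^*)\otimes\mathfrak{sl}_n)$.

Let $\hg\subset\A$ and $\hg^{\C^*}\subset\A^{\C^*}$ be the affinized BPS Lie
algebras, recalled in Section \ref{sec:inputs}.

\begin{mainthm}[Jindal]\label{thmA}
There is an isomorphism of algebras $\A\simeq\bU(\W/\hbar\W)$ which restricts to
an isomorphism of Lie algebras $\hg\simeq\W/\hbar\W$.
\end{mainthm}

\begin{mainthm}[Jindal]\label{thmB}
There is an isomorphism of $\C[\hbar]$-algebras
$\A^{\C^*}\simeq\bU_{\C[\hbar]}(\W)$ which restricts to an isomorphism of Lie
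algebras $\hg^{\C^*}\simeq\W$.
\end{mainthm}

\subsection{The integral form of the Yangian}
For $i,j\in I$, let $a_{ij}=2\delta_{ij}-\delta_{j,i+1}-\delta_{j,i-1}$ and
\begin{align}
\zeta_{ij}(v)&=(v-t_1)^{\delta_{j,i+1}}\,(t_2-v)^{\delta_{j,i-1}}
\Bigl(1+\frac\eps v\Bigr)^{\delta_{ij}},\label{eq:zeta}\\
\phi_{ij}(v)&=\frac{\zeta_{ij}(v)}{\zeta_{ji}(-v)}
=\Bigl(\frac{v-t_1}{v+t_2}\Bigr)^{\delta_{j,i+1}}
\Bigl(\frac{v-t_2}{v+t_1}\Bigr)^{\delta_{j,i-1}}
\Bigl(\frac{v+\eps}{v-\eps}\Bigr)^{\delta_{ij}}.\nonumber
\end{align}
When $n=2$ and $i\neq j$, the first two factors are both present.

Let $F$ be the free $R$-algebra on letters $e_{i,r}$, with $i\in I$ and $r\geq0$.
Define $e_j[f]$ for $f\in R[w]$ by linearity from $e_j[w^r]=e_{j,r}$. Expanding at
$v=\infty$, we get algebra homomorphisms
\[
\tau_i(v)\colon F\to F[[v^{-1}]],\qquad e_j[f]\mapsto e_j[f(w)\,\phi_{ij}(v-w)].
\]
They are congruent to the identity modulo $\eps$, and we put
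$\tau_i'(v)=(\tau_i(v)-\mathrm{id})/\eps$. For $i\neq j$, define $e_ie_j[f]$ for
$f\in R[w_i,w_j]$ by linearity from $e_ie_j[w_i^rw_j^s]=e_{i,r}e_{j,s}$. The
\emph{relators} are the following elements of $F$:
\begin{align}
&[e_{i,r+1},e_{i,s}]-[e_{i,r},e_{i,s+1}]-\eps(e_{i,r}e_{i,s}+e_{i,s}e_{i,r}),
\tag{Q1}\label{Q1}\\
&e_ie_j[f\,\zeta_{ji}(w_j-w_i)]-e_je_i[f\,\zeta_{ij}(w_i-w_j)]
&&(i\neq j,\ f\in R[w_i,w_j]),\tag{Q2}\label{Q2}\\
&\Sym_{r_1,\dots,r_m}[e_{i,r_1},[\cdots,[e_{i,r_m},e_{j,s}]\cdots]]
&&(j=i\pm1,\ m=1-a_{ij}).\tag{Q3}\label{Q3}
\end{align}

\begin{defn}[Affine Yangian]
Consider generators $X^\pm_{i,r}$ and $H_{i,r}$, with $i\in I$ and $r\geq0$, and
put $H_i(v)=\sum_rH_{i,r}v^{-r-1}$. For $a\in F$, let $a^+$ be the result of
substituting $X^+_{i,r}$ for $e_{i,r}$. Let $\theta$ be the $R$-linear
anti-involution which exchanges $X^+_{i,r}$ with $X^-_{i,r}$ and fixes $H_{i,r}$.
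The $R$-algebra $\tY$ is defined by the relations
\begin{gather}
[H_{i,r},H_{j,s}]=0,\qquad[X^+_{i,r},X^-_{j,s}]=\delta_{ij}H_{i,r+s},
\tag{Y1}\label{Y1}\\
H_i(v)\,a^+=(\tau_i'(v)a)^++(\tau_i(v)a)^+H_i(v)\qquad(a=e_{j,s}),
\tag{Y2}\label{Y2}
\end{gather}
and their images under $\theta$. The affine Yangian $\Y$ is the quotient of $\tY$
by the relations $a^+=\theta(a^+)=0$ for all relators $a$.
\end{defn}

The denominator of $\phi_{ij}(v-w)$ is monic in $v$. Clearing it and comparing
powers of $v$ turns \eqref{Y2} into the customary relations between $H_{i,r}$ and
$X^+_{j,s}$; compare \cite[\S\S1.2--1.3]{BT19}. Thus $\Y$ is the algebra of Guay
\cite{Gua07} for $n>2$, and of \cite{Kod19,BT19} for $n=2$. In the notation of
\cite{Jin24} it is $\ddot{\Y}_{\hbar_1,\hbar_2}(\mathfrak{gl}(n))$, with
$\hbar_1=-t_2$ and $\hbar_2=t_1+t_2$.

The subscript $\loc$ will mean that $t_1t_2$ has been inverted. Let $\mathrm T$ be
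the derivation of $F$ with $\mathrm Te_{i,r}=e_{i,r+1}$. Put
\begin{align*}
c_{i,r}&=[e_{i+1,r},[e_{i+2,0},[\cdots,e_{i+n-1,0}]\cdots]],\\
\kappa_r&=-\frac1{t_1t_2}\,\mathrm T^r\sum_{i\in I}
\bigl([e_{i,0},c_{i,1}]-\eps\,e_{i,0}c_{i,0}\bigr)\in F_\loc ,
\end{align*}
where $c_{i,r}=e_{i+1,r}$ if $n=2$.

\begin{defn}[Integral form]\label{def:integral}
Let $G\subset F_\loc$ be the $R$-subalgebra generated by all $e_{i,r}$ and
$\kappa_r$. The algebra $\Y^{+,\mathrm{CoHA}}$ is the image of $G$ in $\Y_\loc$.
It is generated by the $X^+_{i,r}$ and the $\mathfrak K^{(r)}=\kappa_r^+$.
\end{defn}

This is the definition with which the theorem is proved in \cite{Jin24}. If one
instead adjoins the $\mathfrak K^{(r)}$ as formal symbols, as in the introduction
there, one must also divide by the $t_1t_2$-torsion. Otherwise these symbols
generate a free algebra modulo $(t_1,t_2)$.

\begin{mainthm}[Jindal]\label{thmC}
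There is an isomorphism of $R$-algebras $\Y^{+,\mathrm{CoHA}}\simeq\A^\T$ with
$X^+_{i,r}\mapsto u^r\alpha_i$ and $\mathfrak K^{(r)}\mapsto u^r\gamma$. Here $u$
is the first Chern class of the determinant line bundle, and $\alpha_i$, $\gamma$
are the classes of Lemma \ref{lem:classes}.
\end{mainthm}

\subsection{Proof strategy}
Both $G$ and $\A^\T$ map to a shuffle algebra. An Euler class computation shows
that the image of $G$ lies in the image of $\A^\T$ (Section \ref{sec:coha}). The
algebra $G$ also maps onto $\bU_{\C[\hbar]}(\W)$ (Section \ref{sec:W}). The main
step is Proposition \ref{prop:strings}: this last map factors through the shuffle
algebra. So lifts of PBW monomials are linearly independent over $R$.

These monomials have the same degrees as a basis of $\A^\T$. Hence their span is
all of $\A^\T$, by comparison of graded dimensions over $\C$. This is why nothing
has to be computed at $t_1=t_2=0$, where the original proof does most of its work.
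Theorems \ref{thmA} and \ref{thmB} follow with no reference to the Yangian
(Section \ref{sec:bps}). For Theorem \ref{thmC} it remains to embed the positive
half of $\Y$ in the shuffle algebra. We do this in Section \ref{sec:yangian} by a
second application of the same count.

Several ingredients are borrowed. Evaluation on strings is the additive form of the
specializations used by Negu\c{t} \cite{Neg20}, and it reflects the tensor products
of vector representations of Feigin--Jimbo--Miwa--Mukhin \cite{FJMM13}. Bounding a
shuffle algebra from below by a classical limit goes back to Enriquez \cite{Enr03};
see also \cite{YZ20}. The map to differential operators is that of
\cite{Gua07,Tsy17}. The formulas of Lemmas \ref{lem:Phikappa} and
\ref{lem:pikappa} are in \cite{Jin24}, and we derive them again. Section
\ref{sec:yangian} adapts the action on a free algebra from \cite[\S1.2]{Kac90},
Lusztig's twisted derivations \cite{Lus93}, and the Weyl group argument of
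Moody--Rao--Yokonuma \cite{MRY90}.

\subsection{Notations}
\begin{itemize}
\item The $\delta_i$ are the standard basis of $\Z^I$, and $\delta=\sum_i\delta_i$.
We put $(\delta_i,\bd)=2d_i-d_{i-1}-d_{i+1}$. These $n$ numbers sum to zero, and
they all vanish only if $\bd\in\Z\delta$.
\item All our algebras are graded by \emph{dimension vector} and by \emph{degree},
which means half the cohomological degree. The parameters $t_1,t_2,\hbar$ have
bidegree $(0,1)$. The bidegrees of $e_{i,r}$, $\kappa_r$, $X^\pm_{i,r}$ and
$H_{i,r}$ are $(\delta_i,r)$, $(\delta,r-1)$, $(\pm\delta_i,r)$ and $(0,r)$.
\item The character of a bigraded space is
$\ch M=\sum\dim_\C M_{\bd,k}\,\bs^\bd q^k$. The character of a homogeneous family
counts its members in the same way. Characters are compared coefficientwise, and
$\Exp(\ch M)=\ch\Sym M$.
\end{itemize}

\section{The CoHA and the shuffle algebra}\label{sec:coha}

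\subsection{The shuffle algebra}
Let $\Sh_\bd=\HH_{\GL_\bd\times\T}(\mathrm{pt})$. This is the ring of polynomials
over $R$ in $d_i$ variables of colour $i$ for each $i\in I$, symmetric within each
colour. For variables $x,x'$ of colours $i,j$, write
$\zeta(x,x')=\zeta_{ij}(x-x')$. The product on $\Sh=\bigoplus_\bd\Sh_\bd$ is
\[
(f\star g)(X)=\sum_{X=X'\sqcup X''}f(X')\,g(X'')
\prod_{x'\in X',\ x''\in X''}\zeta(x',x''),
\]
where $X'$ and $X''$ have the dimension vectors of $f$ and $g$. A homogeneous
polynomial of degree $k$ in $\Sh_\bd$ is placed in degree $k-\sum_id_id_{i+1}$.

Let $\Phi\colon F\to\Sh$ be the homomorphism with
$\Phi(e_{i,r})=x^r\in\Sh_{\delta_i}$. We use the same letter for
$F_\loc\to\Sh_\loc$. On a word,
\begin{equation}\label{eq:word}
\Phi(e_{i_1,r_1}\cdots e_{i_L,r_L})
=\sum x_1^{r_1}\cdots x_L^{r_L}\prod_{k<l}\zeta(x_k,x_l),
\end{equation}
summed over the orderings $x_1,\dots,x_L$ of the variables in which $x_k$ has
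colour $i_k$. In particular, $\Phi$ turns $\mathrm T$ into multiplication by the
sum $u$ of all the variables.

\subsection{General results on CoHAs}\label{sec:inputs}
We recall what we use about CoHAs. It is all valid for an arbitrary quiver, and we
state it for the cyclic one.

\begin{thm}[{\cite{SV13,YZ18}, \cite[Proposition 4.4]{BD23}}]\label{thm:iota}
There is a homomorphism of bigraded $R$-algebras $\iota\colon\A^\T\to\Sh$ which, up
to a sign depending on $\bd$, is the pushforward along
$\mu_\bd^{-1}(0)\hookrightarrow\Rep_\bd(\overline Q)$. In particular it commutes
with multiplication by $u$.
\end{thm}

The sign twist literally gives the kernel $(-1)^{\delta_{ij}}\zeta_{ij}$. We have
removed this sign by rescaling $\Sh_\bd$ by $(-1)^{\sum_i\binom{d_i}2}$. We do not
assume that $\iota$ is injective.

The absolutely indecomposable representations of $Q$ over $\mathbb F_q$ are of two
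kinds. There is one nilpotent representation of dimension
$\beta_{i,l}=\delta_i+\dots+\delta_{i+l-1}$ for each $i\in I$ and $l\geq1$, and
there are $q-1$ invertible Jordan blocks in each dimension $k\delta$. So the
generating series of the Kac polynomials is
\[
\mathsf a(q)=\sum_{i\in I}\ \sum_{l\geq1,\ n\nmid l}\bs^{\beta_{i,l}}
+(q+n-1)\sum_{k\geq1}\bs^{k\delta}.
\]
We put $P_\pm=\mathsf a(q^{\pm1})/(1-q)$.

\begin{thm}[{Davison \cite[Theorems A, D and 9.6]{Dav23}}]\label{thm:size}
The $R$-module $\A^\T$ is free, lies in even cohomological degrees, and has
character $\Exp(P_-)/(1-q)^2$. Restriction to subtori induces isomorphisms of
algebras $\A^\T/(\eps)\simeq\A^{\C^*}$ and $\A^\T/(t_1,t_2)\simeq\A$.
\end{thm}

Finally, the affinized BPS Lie algebra is the $\C[u]$-span of the BPS Lie algebra
of \cite{DM20}; see \cite[Definitions 3.8 and 3.10]{Dav22}, and
\cite[Chapter 6]{Jin25} for details of the construction. By that construction,
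$\hg\subset\A$ and $\hg^{\C^*}\subset\A^{\C^*}$ are $u$-stable bigraded Lie
subalgebras, over $\C$ and $\C[\hbar]$ respectively, and
\begin{equation}\label{eq:bpssize}
\ch\hg=P_-,\qquad\ch\hg^{\C^*}=P_-/(1-q).
\end{equation}
We use this only to locate these Lie algebras once the associative algebras are
known.

\subsection{The generators}
\begin{lemma}\label{lem:Phikappa}
We have $\Phi(\kappa_r)=n(-\eps)^{n-1}u^r\in\Sh_\delta$.
\end{lemma}

\begin{proof}
It suffices to take $r=0$. There is one variable $x_i$ of each colour, so no
symmetrization occurs. Each of the $n-2$ brackets in $c_{i,s}$ contributes the
factor $(v-t_1)-(v+t_2)=-\eps$. Hence $\Phi(c_{i,s})=(-\eps)^{n-2}x_{i+1}^s$. Put
$b_i=x_i-x_{i+1}$. For $g\in\Sh_{\delta-\delta_i}$ and all $n\geq2$,
\[
\Phi(e_{i,0})\star g=(b_i-t_1)(b_{i-1}+t_2)\,g,\qquad
g\star\Phi(e_{i,0})=(b_i+t_2)(b_{i-1}-t_1)\,g .
\]
The difference is $\eps(b_i-b_{i-1})g$. Since $\sum b_i=0$ and
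$\sum x_{i+1}(b_i-b_{i-1})=\sum b_ib_{i-1}$, we get
\begin{align*}
\sum_i\Phi([e_{i,0},c_{i,1}])&=(-\eps)^{n-2}\,\eps\sum_ib_ib_{i-1},\\
\sum_i\Phi(e_{i,0}c_{i,0})&=(-\eps)^{n-2}\Bigl(\sum_ib_ib_{i-1}-nt_1t_2\Bigr).
\end{align*}
Now substitute in the definition of $\kappa_0$.
\end{proof}

\begin{lemma}\label{lem:classes}
There are classes $\alpha_i,\gamma\in\A^\T$, of bidegrees $(\delta_i,0)$ and
$(\delta,-1)$, with $\iota(u^r\alpha_i)=\Phi(e_{i,r})$ and
$\iota(u^r\gamma)=\Phi(\kappa_r)$. Hence $\Phi(G)\subset\iota(\A^\T)$.
\end{lemma}

\begin{proof}
The space $\Rep_{\delta_i}(\overline Q)$ is a point, which gives $\alpha_i$. The
moment map $\mu_\delta$ takes values in the hyperplane
$E\subset\mathfrak{gl}_\delta=\C^n$ of vectors with sum zero. On $E$ the group
$\GL_\delta$ acts trivially, and $\T$ acts with weight $(1,1)$. Regard $\mu_\delta$
as an invariant section of the bundle with fibre $E$. Its localized top Chern class
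\cite[\S14.1]{Ful98} lies in the equivariant Borel--Moore homology of
$\mu_\delta^{-1}(0)$, and pushes forward to $c_{n-1}(E)=\pm\eps^{n-1}$. (It is the
reduced virtual class; compare \cite{DH26}.) By Lemma \ref{lem:Phikappa} we may
take $\gamma$ to be $\pm n$ times this class.
\end{proof}

\section{Generators of the matrix Lie algebra}\label{sec:W}

For $1\leq i\leq n$ let $p_i=E_{ii}$, and read the index of $p_i$ modulo $n$. Put
\[
\sigma=\sum_{i=1}^{n-1}E_{i,i+1}+zE_{n1},\qquad
y=\sum_{i=1}^n\bigl((i-n)\hbar-nD\bigr)E_{ii}.
\]
Then $\sigma^n=z$, and
\begin{equation}\label{eq:rules}
\sigma y=(y+\hbar)\sigma,\qquad p_i\sigma=\sigma p_{i+1},\qquad p_iy=yp_i .
\end{equation}
The $y^ap_i\sigma^l$ with $a\geq0$, $i\in I$, $l\geq1$ form a $\C[\hbar]$-basis of
$\mathcal D^+$. We give them bidegree $(\beta_{i,l},a)$. As $y\equiv-nD$ modulo
$\hbar$, the Lie algebra $\W$ has the basis
\begin{equation}\label{eq:basis}
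y^ap_i\sigma^l\ \ (n\nmid l),\qquad
y^a(p_i-p_{i-1})\sigma^l\ \ (n\mid l,\ i\neq0),\qquad
\hbar^{-1}y^a\sigma^l\ \ (n\mid l).
\end{equation}
This basis has character $P_-$.

\begin{lemma}\label{lem:generation}
Let $\fs\subset\W$ be the $\C[\hbar]$-Lie subalgebra generated by the
$y^rp_i\sigma$.
\begin{enumerate}
\item The Lie algebra $\W$ is generated by $\fs$ and
$\hbar^{-1}\C[\hbar,y]\sigma^n$.
\item There is a homogeneous, $\C[\hbar]$-linearly independent family in $\fs$ with
character $P_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in\C[\hbar,y]$. We claim that $\fs$ contains $fp_i\sigma^l$ if $n\nmid l$,
and contains
\[
h_{i,l}(f)=\bigl(f(y)p_i-f(y+\hbar)p_{i-1}\bigr)\sigma^l
\]
if $n\mid l$. For $l\geq2$, the rules \eqref{eq:rules} give
\begin{align*}
[fp_i\sigma,\ p_{i+1}\sigma^{l-1}]&=fp_i\sigma^l&&(l\not\equiv0,1\bmod n),\\
[fp_i\sigma^{l-1},\ p_{i-1}\sigma]&=h_{i,l}(f)&&(l\equiv0\bmod n),\\
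[fp_i\sigma,\ h_{i+1,l-1}(1)]&=\bigl(f(y)+f(y+(l-1)\hbar)\bigr)p_i\sigma^l
&&(l\equiv1\bmod n).
\end{align*}
The map $f\mapsto f(y)+f(y+(l-1)\hbar)$ is bijective on $\C[\hbar,y]$. So the claim
follows by induction on $l$.

(1) Let $\W'$ be the subalgebra in question. For $n\mid l$,
\[
[\hbar^{-1}\sigma^n,\ \hbar^{-1}f\sigma^l]
=\hbar^{-1}\,\frac{f(y+n\hbar)-f(y)}\hbar\,\sigma^{l+n}.
\]
The difference quotient is a surjective operator on $\C[\hbar,y]$, so $\W'$
contains every $\hbar^{-1}f\sigma^l$. Also
$h_{i,l}(f)\equiv f(p_i-p_{i-1})\sigma^l$ modulo $\hbar\W$. By \eqref{eq:basis} we
get $\W=\W'+\hbar\W$, and the graded Nakayama lemma gives $\W=\W'$.

(2) Fix $l$ divisible by $n$, and suppose that $\sum_ih_{i,l}(f_i)=0$. Then
$f_i(y)=f_{i+1}(y+\hbar)$ for all $i$. Thus each $f_i$ has period $n\hbar$, and all
the $f_i$ equal the same element of $\C[\hbar]$. So the $h_{i,l}(y^a)$ with
$(i,a)\neq(0,0)$ are independent. Their degrees are counted by
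$n/(1-q)-1=(q+n-1)/(1-q)$. Take these elements, together with the
$y^ap_i\sigma^l$ for $n\nmid l$.
\end{proof}

Let $\KK=\C(\hbar)$ and $\W_\KK=\W\otimes_{\C[\hbar]}\KK$. Since $\W$ is free, the
PBW theorem gives $\bU_{\C[\hbar]}(\W)\subset\bU_\KK(\W_\KK)$. Define a
homomorphism
\[
\pi\colon F_\loc\to\bU_\KK(\W_\KK),\qquad
t_1\mapsto-\hbar,\quad t_2\mapsto\hbar,\quad e_{i,r}\mapsto y^rp_i\sigma\in\W .
\]

\begin{lemma}\label{lem:pikappa}
We have $\pi(\kappa_r)=\hbar^{-1}\bigl(ny+\binom n2\hbar\bigr)^r\sigma^n\in\W$.
Hence $\pi$ restricts to a bigraded surjection $G\to\bU_{\C[\hbar]}(\W)$.
\end{lemma}

\begin{proof}
Since $\pi(\eps)=0$, only the Lie monomials in $\kappa_r$ contribute. We have
$\pi(c_{i,1})=yp_{i+1}\sigma^{n-1}$, so
\[
\hbar^2\pi(\kappa_0)=\sum_i[p_i\sigma,\ yp_{i+1}\sigma^{n-1}]
=\sum_i\bigl((y+\hbar)p_i-yp_{i+1}\bigr)\sigma^n=\hbar\sigma^n .
\]
The operator which multiplies $fp_i\sigma^l$ on the left by
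$\sum_{k=0}^{l-1}(y+k\hbar)$ is a derivation, by \eqref{eq:rules}. It sends
$\pi(e_{i,r})$ to $\pi(e_{i,r+1})$, so it corresponds to $\mathrm T$ on Lie
polynomials. This gives the formula. The $\pi(\kappa_r)$ span
$\hbar^{-1}\C[\hbar,y]\sigma^n$ over $\C[\hbar]$, so the last assertion follows from
Lemma \ref{lem:generation}(1).
\end{proof}

\section{Affinized BPS Lie algebras of cyclic quivers}\label{sec:bps}

\subsection{Evaluation on strings}
\begin{prop}\label{prop:strings}
If $a\in F_\loc$ and $\Phi(a)=0$, then $\pi(a)=0$.
\end{prop}

\begin{proof}
We may assume that $a\in F$ and that $a$ has a single dimension vector $\bd$.

\emph{Step 1: a faithful family of modules.} Let $V$ be the free $\KK[\xi]$-module
with basis $|k\rangle$, $k\in\Z$. By \eqref{eq:rules}, the associative algebra
$\KK\cdot1\oplus\W_\KK$ acts on $V$ by
\[
f(y)p_i\sigma^l\,|k+l\rangle=
\begin{cases}
f(\xi+k\hbar)\,|k\rangle&\text{if }k\equiv i\bmod n,\\
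0&\text{otherwise.}
\end{cases}
\]
This action is faithful. Hence $(\KK\oplus\W_\KK)^{\otimes m}$ acts faithfully on
$V^{\otimes m}$, where tensor products are over $\KK$. Let $b\in\bU_\KK(\W_\KK)$ be
nonzero, of order exactly $m$ in the PBW filtration. It acts on the Lie algebra
module $V^{\otimes m}$ through an element of $(\KK\oplus\W_\KK)^{\otimes m}$. The
component of this element in $\W_\KK^{\otimes m}$ is the symmetrized symbol of $b$,
which is nonzero. So it suffices to show that $\pi(a)$ acts by zero on every
$V^{\otimes m}$.

\emph{Step 2: matrix coefficients.} The module $V^{\otimes m}$ is free over
$\KK[\xi_1,\dots,\xi_m]$. Let $M(a)$ be the coefficient of
$|k_1,\dots,k_m\rangle$ in $\pi(a)|l_1,\dots,l_m\rangle$. We may assume that
$k_s\leq l_s$ for all $s$. Consider the set
\[
\Lambda=\{(s,k)\mid1\leq s\leq m,\ k_s\leq k<l_s\},
\]
which is a union of $m$ strings. Give $(s,k)$ the colour $k\bmod n$ and the value
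$x_{s,k}=\xi_s+kt_2$. We may assume that $\Lambda$ has $d_i$ elements of each
colour $i$, since otherwise $M(a)=0$. Call an ordering of $\Lambda$
\emph{admissible} if $(s,k)$ always precedes $(s,k+1)$. Each letter of a word acts
on one tensor factor and lowers its index by one. Therefore
\begin{equation}\label{eq:coefficient}
M(e_{i_1,r_1}\cdots e_{i_L,r_L})
=\sum x_{\lambda_1}^{r_1}\cdots x_{\lambda_L}^{r_L}\Big|_{t_2=\hbar},
\end{equation}
summed over the admissible orderings $\lambda_1,\dots,\lambda_L$ with colours
$i_1,\dots,i_L$.

\emph{Step 3: comparison.} Substitute the values $x_\lambda$, $\lambda\in\Lambda$,
in \eqref{eq:word}. They are distinct, so no term has a pole. Let $\mathcal O$ be
the localization of $R[\xi_1,\dots,\xi_m]$ at the prime ideal $(\eps)$. We read off
three facts from \eqref{eq:zeta}.
\begin{itemize}
\item We have $\zeta(x_{s,k+1},x_{s,k})=0$. So only admissible orderings
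contribute.
\item The factor $\zeta(x_{s,k},x_{s,k+1})$ occurs in every admissible term. It is
nonzero, being $-\eps$ for $n>2$ and $-2t_2\eps$ for $n=2$.
\item For any other pair $\lambda,\lambda'$, of colours $i,j$, the difference
$v=x_\lambda-x_{\lambda'}$ is not $0$ or $\pm t_2$ modulo $\eps$. So
$\zeta(x_\lambda,x_{\lambda'})$ and $\zeta(x_{\lambda'},x_\lambda)$ are units of
$\mathcal O$, with the same residue
$(v+\hbar)^{\delta_{j,i+1}}(\hbar-v)^{\delta_{j,i-1}}$.
\end{itemize}
Let $C\neq0$ be the product of the $\zeta$'s for one admissible ordering. Then the
product for any other admissible ordering lies in $C(1+\eps\mathcal O)$. Comparing
\eqref{eq:word} with \eqref{eq:coefficient}, we find that
$C^{-1}\Phi(a)(x_\Lambda)$ lies in $\mathcal O$ and has residue $M(a)$. Hence
$M(a)=0$.
\end{proof}

\begin{corollary}\label{cor:independent}
Let $(g_\nu)$ be a totally ordered family of homogeneous elements of $G$, with
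character $P$. Suppose that the $\pi(g_\nu)$ are $\C[\hbar]$-linearly independent
elements of $\W$. Then the ordered monomials in the $\Phi(g_\nu)$ are linearly
independent over $R$. So their $R$-span has character $\Exp(P)/(1-q)^2$.
\end{corollary}

\begin{proof}
Suppose that there is a nontrivial relation. As $\Sh$ is torsion free, we may
assume that some coefficient is not divisible by $\eps$. Proposition
\ref{prop:strings} then gives a nontrivial relation among the ordered monomials in
the $\pi(g_\nu)$. This contradicts the PBW theorem for $\W_\KK$.
\end{proof}

\subsection{A basis of the CoHA}
Order the basis \eqref{eq:basis} of $\W$. By Lemma \ref{lem:pikappa} we can lift it
along $\pi$ to a homogeneous family $(g_\nu)$ in $G$, with character $P_-$.

\begin{thm}\label{thm:basis}
The map $\iota$ is an isomorphism from $\A^\T$ onto $\Phi(G)$. The ordered monomials
in the $\Phi(g_\nu)$ are an $R$-basis of this algebra.
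\end{thm}

\begin{proof}
Let $B$ be the $R$-span of these monomials. Lemma \ref{lem:classes} gives
$B\subset\Phi(G)\subset\iota(\A^\T)$. By Corollary \ref{cor:independent} and Theorem
\ref{thm:size},
\[
\frac{\Exp(P_-)}{(1-q)^2}=\ch B\leq\ch\Phi(G)\leq\ch\iota(\A^\T)\leq\ch\A^\T
=\frac{\Exp(P_-)}{(1-q)^2}.
\]
All coefficients are finite, so the inclusions are equalities and $\iota$ is
injective.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
By Proposition \ref{prop:strings}, the rule $\Phi(g)\mapsto\pi(g)$ defines a
homomorphism
\[
\A^\T\simeq\Phi(G)\to\bU_{\C[\hbar]}(\W).
\]
It kills $\eps$, and it sends the $R$-basis of Theorem \ref{thm:basis} to a PBW
basis over $\C[\hbar]$. By Theorem \ref{thm:size} it induces isomorphisms
\[
\A^{\C^*}\simeq\bU_{\C[\hbar]}(\W),\qquad\A\simeq\bU(\W/\hbar\W),
\]
with $u^r\alpha_i\mapsto\pi(e_{i,r})$ and $u^r\gamma\mapsto\pi(\kappa_r)$.

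In the bidegrees $(\delta_i,0)$ and $(\delta,-1)$, both $\hg^{\C^*}$ and $\A^{\C^*}$
are one dimensional. So $\hg^{\C^*}$ contains the restrictions of $\alpha_i$ and
$\gamma$, and hence those of all $u^r\alpha_i$ and $u^r\gamma$. By Lemmas
\ref{lem:generation}(1) and \ref{lem:pikappa}, its image therefore contains $\W$.
The two have the same character by \eqref{eq:bpssize}, so they are equal. The same
argument modulo $\hbar$ identifies $\hg$ with $\W/\hbar\W$.
\end{proof}

\section{The affine Yangian and the deformed CoHA}\label{sec:yangian}

Let $J=\ker(\Phi\colon F\to\Sh)$. We will show that $J$ is also the kernel of the
map $F\to\Y$, $a\mapsto a^+$. No geometry is involved.

\subsection{The relations in the shuffle algebra}
\begin{lemma}\label{lem:relators}
The relators lie in $J$. For $i\neq j$, every element of $J_{\delta_i+\delta_j}$ is
a relator \eqref{Q2}.
\end{lemma}

\begin{proof}
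The image of \eqref{Q1} is the symmetrization of the antisymmetric function
\[
(x_1^rx_2^s+x_1^sx_2^r)\,\frac{(x_1-x_2)^2-\eps^2}{x_1-x_2},
\]
so it vanishes. For $i\neq j$, the image of $e_ie_j[f]-e_je_i[g]$ is
$f\zeta_{ij}(w_i-w_j)-g\zeta_{ji}(w_j-w_i)$. The two kernels are coprime
polynomials, which proves both assertions about \eqref{Q2}.

By \eqref{eq:word}, the image of \eqref{Q3} is a polynomial multiple of
$S_{1-a_{ij}}$, where $S_m=\Phi(\ad(e_{i,0})^me_{j,0})$. Let $v_1,\dots,v_m$ be the
variables of colour $i$ minus the variable of colour $j$. Then $S_0=1$ and
\[
S_m=\sum_{k=1}^mS_{m-1}(v_l\mid l\neq k)\Bigl(
\zeta_{ij}(v_k)\prod_{l\neq k}\bigl(1+\tfrac\eps{v_k-v_l}\bigr)
-\zeta_{ji}(-v_k)\prod_{l\neq k}\bigl(1-\tfrac\eps{v_k-v_l}\bigr)\Bigr).
\]
For $n>2$ this gives $S_1=\pm\eps$ and $S_2=\eps(2\eps-2\eps)=0$. For $n=2$, put
$p=t_1t_2$. The two kernels are $-(v_k^2+p)\pm\eps v_k$, so $S_1=2\eps v_1$ and
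$S_2=4\eps^2(v_1v_2+p)$. With $f_k=p+\prod_{l\neq k}v_l$, we get
\[
\frac{S_3}{8\eps^3}=\sum_kf_kv_k
-\sum_{k<l}\frac{f_k(v_k^2+p)-f_l(v_l^2+p)}{v_k-v_l}
+\eps^2\sum_k\frac{v_1v_2v_3+pv_k}{\prod_{l\neq k}(v_k-v_l)}.
\]
The first two sums both equal $3v_1v_2v_3+p(v_1+v_2+v_3)$. The third is the second
divided difference of a linear function, so it is zero.
\end{proof}

\subsection{Lowering operators}
\begin{lemma}\label{lem:lowering}
\leavevmode
\begin{enumerate}
\item The algebra $\tY$ acts on $F$ so that $a^+$ is left multiplication by $a$,
and all $H_{i,r}$ and $X^-_{i,r}$ kill $1$.
\item If $a\in J_\bd$, then $H_{i,r}a^+\in J_\bd^+\tY$ and
$[a^+,X^-_{i,r}]\in J_{\bd-\delta_i}^+\tY$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Res$ for the coefficient of $v^{-1}$. For a word $a$, put
\[
\partial_i(v)a=\sum_{a=b\,e_{i,s}\,c}v^s\,b\cdot\tau_i(v)c,\qquad
\partial_{i,r}a=\eps^{-1}\Res v^r\partial_i(v)a,
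\]
where the sum is over the letters of colour $i$ in $a$. Extend these linearly. We
have $\partial_{i,r}a\in F$, because $\partial_i(v)a$ is a polynomial in $v$ modulo
$\eps$.

(1) Let $H_i(v)$ act by $\tau_i'(v)$, and $X^-_{i,r}$ by $-\partial_{i,r}$. As $F$
is torsion free, we may check the relations after multiplying by powers of $\eps$.
Note that $1+\eps H_i(v)$ acts by $\tau_i(v)$. The $\tau_i(v)$ commute with one
another and are multiplicative. This gives the first relation of \eqref{Y1}, and
\eqref{Y2}. The second relation of \eqref{Y1} and the image of \eqref{Y2} under
$\theta$ follow by taking residues in $w$ in the identities
\begin{align*}
\partial_j(w)(e_{i,r}a)&=e_{i,r}\,\partial_j(w)a+\delta_{ij}w^r\tau_i(w)a,\\
\partial_j(w)\tau_i(v)a&=\phi_{ij}(v-w)\,\tau_i(v)\partial_j(w)a .
\end{align*}
Both are immediate from the definitions, the second as a power series in $v^{-1}$.

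(2) Since $\tau_i'(ab)=\tau_i'(a)b+\tau_i(a)\tau_i'(b)$, relation \eqref{Y2} holds
for all $a\in F$. For a word $a$, relation \eqref{Y1} gives
$[a^+,X^-_{i,r}]=\sum_{a=be_{i,s}c}b^+H_{i,r+s}c^+$. Applying \eqref{Y2} to $c$, we
obtain
\[
[a^+,X^-_{i,r}]=(\partial_{i,r}a)^++\Res v^r(\partial_i(v)a)^+H_i(v)
\qquad(a\in F).
\]
As $F/J$ is torsion free, it remains to see that the coefficients of $\tau_i(v)$
and $\partial_i(v)$ preserve $J$. Treat $v$ as a variable of colour $i$. Then
\eqref{eq:word} gives
\[
\Phi(\tau_i(v)a)(X)=\Phi(a)(X)\prod_{x\in X}\frac{\zeta(v,x)}{\zeta(x,v)},\qquad
\Phi(\partial_i(v)a)(X)=\frac{\Phi(a)(X\sqcup\{v\})}{\prod_{x\in X}\zeta(x,v)},
\]
and both vanish when $a\in J$.
\end{proof}

\subsection{The classical limit}
Modulo $(t_1,t_2)$ all the relations of $\Y$ are of Lie type. So
$\Y/(t_1,t_2)=\bU(\fl)$ for a bigraded Lie algebra $\fl$. In it, \eqref{Y2} and
\eqref{Q1} give
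\begin{equation}\label{eq:classical}
[H_{i,r},X^\pm_{j,s}]=\pm a_{ij}X^\pm_{j,r+s},\qquad[X^\pm_{i,r},X^\pm_{i,s}]=0 .
\end{equation}
Indeed, by \eqref{Q1} the last bracket depends only on $r+s$, and it is also
antisymmetric. Let $\fl^\pm$ be the subalgebra generated by the $X^\pm_{i,r}$. Then
$\fl$ is spanned by $\fl^+$, $\fl^-$ and the $H_{i,r}$.

We use Kassel's theorem \cite{Kas84}: for a commutative unital $\C$-algebra $A$ and
$n\geq2$, the universal central extension of $\mathfrak{sl}_n\otimes A$ has kernel
$\Omega^1_A/dA$, with cocycle $(Xf,Yg)\mapsto\mathrm{tr}(XY)\,g\,df$.

\begin{lemma}\label{lem:upper}
We have $\ch\fl^+\leq P_+$.
\end{lemma}

\begin{proof}
Let $A=\C[z^{\pm1},w]$, where $z$ has bidegree $(\delta,0)$ and $w$ has bidegree
$(0,1)$. Send $X^\pm_{i,r}$ to $w^r$ times the Chevalley generators of
$\mathfrak{sl}_n[z^{\pm1}]$. This defines a bigraded surjection
$\fl\to\mathfrak{sl}_n\otimes A$. Let $\mathfrak z$ be its kernel, and let $\Sigma$
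be the set of dimension vectors occurring in $\mathfrak z$. Then
$\Sigma\subset\N^I\cup-\N^I$. By \eqref{eq:classical}, $\Sigma$ contains no nonzero
multiple of any $\delta_i$.

By \eqref{Y1}, \eqref{Q2}, \eqref{Q3} and \eqref{eq:classical}, each generator is
killed by a power of $\ad X^\pm_{i,0}$. So these operators are locally nilpotent,
and $\mathfrak z$ is an integrable module for the $\mathfrak{sl}_2$-triple
$X^\pm_{i,0},H_{i,0}$. Hence $\Sigma$ is stable under the reflections
$\bd\mapsto\bd-(\delta_i,\bd)\delta_i$.

Suppose that $\Sigma$ contains some $\bd\in\N^I\setminus\Z\delta$, and take one
with $\sum_jd_j$ minimal. Choose $i$ with $(\delta_i,\bd)>0$. The reflected vector
still has a positive coordinate, so it lies in $\N^I\setminus\Z\delta$. This
contradicts minimality. The same argument applies to $-\N^I$, so
$\Sigma\subset\Z\delta$.

It follows that $[\mathfrak z,X^\pm_{i,r}]=0$, so $\mathfrak z$ is central. The Lie
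algebra $\fl$ is perfect by \eqref{Y1} and \eqref{eq:classical}. It is therefore a
bigraded quotient of the universal central extension. For $k\geq1$, the part of
$\Omega^1_A/dA$ of dimension vector $k\delta$ is spanned by the $z^kw^{r-1}dw$ with
$r\geq1$. Thus
\[
\ch\fl^+\leq\sum_{i\in I}\ \sum_{l\geq1,\ n\nmid l}\frac{\bs^{\beta_{i,l}}}{1-q}
+\sum_{k\geq1}\Bigl(\frac{n-1}{1-q}+\frac q{1-q}\Bigr)\bs^{k\delta}=P_+ .\qedhere
\]
\end{proof}

\subsection{The positive half}
\begin{prop}\label{prop:kernel}
The kernel of $F\to\Y$, $a\mapsto a^+$, is $J$.
\end{prop}

\begin{proof}
Let $\Gamma\subset\N^I$ consist of the vectors which are coordinatewise at most the
dimension vector of some relator. Put $J_\Gamma=\bigoplus_{\bd\in\Gamma}J_\bd$, and
let $N\subset J$ be the two-sided ideal of $F$ generated by $J_\Gamma$. By Lemma
\ref{lem:relators}, $N$ contains the relators.

\emph{Step 1: $N$ lies in the kernel.} We first check that $\ad X^+_{i,0}$ is
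locally nilpotent on the image of $F$ in $\Y$. For $j\neq i$, a power of it kills
$X^+_{j,s}$ by \eqref{Q2} or \eqref{Q3}. Let $\Y_i$ be the subalgebra generated by
the $X^+_{i,s}$. By \eqref{Q1}, the algebra $\Y_i/\eps\Y_i$ is commutative, as in
\eqref{eq:classical}. So $\ad(X^+_{i,0})^{s+1}X^+_{i,s}$ lies in $\eps^{s+1}\Y_i$.
It has degree $s$, so it is zero.

Now let $a\in J_\bd$ with $\bd\in\Gamma$. We show that $a^+=0$ in $\Y$ by induction
on $\sum_jd_j$. If $\bd\in\Z\delta$, then either $\bd=0$ and $a=0$, or $n=2$ and
$\bd=\delta$. In the latter case $a$ is a relator by Lemma \ref{lem:relators}. If
$\bd\notin\Z\delta$, choose $i$ with $c=(\delta_i,\bd)>0$. By Lemma
\ref{lem:lowering}(2) and induction, $[X^-_{i,0},a^+]=0$. Also
$[H_{i,0},a^+]=ca^+$. The $\mathfrak{sl}_2$ relations then give
\[
\ad(X^-_{i,0})^k\ad(X^+_{i,0})^k\,a^+=(-1)^kk!\,c(c+1)\cdots(c+k-1)\,a^+ .
\]
The left side vanishes for large $k$, so $a^+=0$.

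\emph{Step 2: $F/N$ is a $\Y$-module.} By \eqref{Y1}, \eqref{Y2} and their images
under $\theta$, the algebra $\tY$ is spanned by words in which the letters $X^+$
come first. By Lemma \ref{lem:lowering}(2), $J_\Gamma^+\tY$ is stable under left
multiplication by the $H_{i,r}$ and $X^-_{i,r}$. Hence
$N^+\tY=\tY J_\Gamma^+\tY$ is a two-sided ideal of $\tY$.

Consider the $\tY$-module $F=\tY\cdot1$ of Lemma \ref{lem:lowering}(1). We have
$N^+\tY\cdot F=N$. So $N$ is a submodule, and $N^+$ kills $F/N$. The two-sided
ideal $\theta(N^+\tY)=\tY\theta(N^+)$ kills $1$, and hence kills $F$. Thus the
action on $F/N$ factors through $\Y$. In particular, if $a^+=0$ in $\Y$, then
$a=a^+\cdot1$ lies in $N$. With Step 1, this shows that the kernel is $N$.

\emph{Step 3: $N=J$.} The $\bU(\fl)$-module $(F/N)/(t_1,t_2)$ equals
$\bU(\fl^+)\cdot1$. By Lemma \ref{lem:upper} and the graded Nakayama lemma,
\[
\ch F/N\leq\Exp(P_+)/(1-q)^2 .
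\]
The family of Lemma \ref{lem:generation}(2) lifts along $\pi$ to a homogeneous
family in $F$. Corollary \ref{cor:independent} therefore gives
\[
\ch F/J=\ch\Phi(F)\geq\Exp(P_+)/(1-q)^2 .
\]
Since $N\subset J$, we conclude that $N=J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Localization is exact. So by Proposition \ref{prop:kernel}, the maps
$F_\loc\to\Y_\loc$ and $\Phi\colon F_\loc\to\Sh_\loc$ have the same kernel.
Restricting to $G$ and applying Theorem \ref{thm:basis}, we obtain
\[
\Y^{+,\mathrm{CoHA}}\simeq\Phi(G)\simeq\A^\T .
\]
The images of the generators are given by Lemma \ref{lem:classes}.
\end{proof}

\begin{remark}
For $n=2$ it matters that the positive half is taken inside $\Y$, because the
relators alone do not generate $J$. Work modulo $(t_1,t_2)$ in bidegree
$(2\delta_0+\delta_1,1)$. There are $9$ words, and the relators impose $2$ linear
conditions on them. But the corresponding coefficient of $\Exp(P_+)$ is $6$. Step 1
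above shows that the missing cubic relation holds in $\Y$, without our having to
write it down.
\end{remark}

\begin{thebibliography}{DPSSV26}

\bibitem[BD23]{BD23} T.~M. Botta and B. Davison, \emph{Okounkov's conjecture via
BPS Lie algebras}, arXiv:2312.14008.

\bibitem[BT19]{BT19} M. Bershtein and A. Tsymbaliuk, \emph{Homomorphisms between
different quantum toroidal and affine Yangian algebras}, J. Pure Appl. Algebra
\textbf{223} (2019), arXiv:1512.09109.

\bibitem[Dav17]{Dav17} B. Davison, \emph{The critical CoHA of a quiver with
potential}, Q. J. Math. \textbf{68} (2017).

\bibitem[Dav22]{Dav22} B. Davison, \emph{Affine BPS algebras, W algebras, and the
cohomological Hall algebra of $\mathbb A^2$}, arXiv:2209.05971.

\bibitem[Dav23]{Dav23} B. Davison, \emph{The integrality conjecture and the
cohomology of preprojective stacks}, J. Reine Angew. Math. \textbf{804} (2023),
arXiv:1602.02110.

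\bibitem[DH26]{DH26} B. Davison and L. Hennecart, \emph{Tautological generation of
preprojective BPS cohomology}, arXiv:2611.16036.

\bibitem[DM20]{DM20} B. Davison and S. Meinhardt, \emph{Cohomological
Donaldson--Thomas theory of a quiver with potential and quantum enveloping
algebras}, Invent. Math. \textbf{221} (2020).

\bibitem[DPSSV26]{DPSSV26} D.-E. Diaconescu, M. Porta, F. Sala, O. Schiffmann and
E. Vasserot, \emph{Cohomological Hall algebras of one-dimensional sheaves on
surfaces and Yangians}, arXiv:2603.03386.

\bibitem[Enr03]{Enr03} B. Enriquez, \emph{PBW and duality theorems for quantum
groups and quantum current algebras}, J. Lie Theory \textbf{13} (2003).

\bibitem[FJMM13]{FJMM13} B. Feigin, M. Jimbo, T. Miwa and E. Mukhin,
\emph{Representations of quantum toroidal $\mathfrak{gl}_n$}, J. Algebra
\textbf{380} (2013).

\bibitem[Ful98]{Ful98} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer,
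1998.

\bibitem[Gua07]{Gua07} N. Guay, \emph{Affine Yangians and deformed double current
algebras in type A}, Adv. Math. \textbf{211} (2007).

\bibitem[HJ26]{HJ26} L. Hennecart and S. Jindal, \emph{Degenerations of CoHAs of
2-Calabi--Yau categories}, arXiv:2602.18102.

\bibitem[Jin24]{Jin24} S. Jindal, \emph{CoHA of cyclic quivers and an integral form
of affine Yangians}, arXiv:2408.02618.

\bibitem[Jin25]{Jin25} S. Jindal, \emph{Quantum groups and cohomological
Donaldson--Thomas theory}, PhD thesis, University of Edinburgh, 2025.

\bibitem[JN26]{JN26} S. Jindal and A. Negu\c{t}, \emph{The loop-nilpotent
cohomological Hall algebra}, arXiv:2607.23544.

\bibitem[Kac90]{Kac90} V. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed.,
Cambridge University Press, 1990.

\bibitem[Kas84]{Kas84} C. Kassel, \emph{K\"ahler differentials and coverings of
complex simple Lie algebras extended over a commutative algebra}, J. Pure Appl.
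Algebra \textbf{34} (1984).

\bibitem[Kod19]{Kod19} R. Kodera, \emph{Affine Yangian action on the Fock space},
Publ. Res. Inst. Math. Sci. \textbf{55} (2019).

\bibitem[KS11]{KS11} M. Kontsevich and Y. Soibelman, \emph{Cohomological Hall
algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants},
Commun. Number Theory Phys. \textbf{5} (2011).

\bibitem[Lus93]{Lus93} G. Lusztig, \emph{Introduction to quantum groups},
Birkh\"auser, 1993.

\bibitem[MRY90]{MRY90} R. Moody, S. Eswara Rao and T. Yokonuma, \emph{Toroidal Lie
algebras and vertex representations}, Geom. Dedicata \textbf{35} (1990).

\bibitem[Neg20]{Neg20} A. Negu\c{t}, \emph{Quantum toroidal and shuffle algebras},
Adv. Math. \textbf{372} (2020), arXiv:1302.6202.

\bibitem[RS17]{RS17} J. Ren and Y. Soibelman, \emph{Cohomological Hall algebras,
semicanonical bases and Donaldson--Thomas invariants for 2-dimensional Calabi--Yau
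categories} (with an appendix by B. Davison), in Algebra, geometry, and physics in
the 21st century, Springer, 2017.

\bibitem[SV13]{SV13} O. Schiffmann and E. Vasserot, \emph{Cherednik algebras,
W-algebras and the equivariant cohomology of the moduli space of instantons on
$\mathbb A^2$}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{118} (2013).

\bibitem[Tsy17]{Tsy17} A. Tsymbaliuk, \emph{Classical limits of quantum toroidal
and affine Yangian algebras}, J. Pure Appl. Algebra \textbf{221} (2017),
arXiv:1605.01314.

\bibitem[YZ18]{YZ18} Y. Yang and G. Zhao, \emph{The cohomological Hall algebra of a
preprojective algebra}, Proc. Lond. Math. Soc. \textbf{116} (2018).

\bibitem[YZ20]{YZ20} Y. Yang and G. Zhao, \emph{The PBW theorem for affine
Yangians}, Transform. Groups \textbf{25} (2020).

\end{thebibliography}
\end{document}
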